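\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{teo}{Theorem}
\newtheorem{defi}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{prop}{Proposition}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\dif}{Diff}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\str}{str}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\re}{Re}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cS}{\mathcal{S}}

\title{The $L^2$-Atiyah-Bott-Lefschetz theorem for arbitrary elliptic complexes of cone operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
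We prove an Atiyah-Bott-Lefschetz formula for every elliptic complex of cone differential operators on a compact manifold with conical singularities and every invariant ideal boundary condition. The operators may have arbitrary orders, arbitrary weights and variable coefficients. The map need not be invertible and its fixed points need not be isolated. The contribution of an attractive or repulsive conical point is always an absolutely convergent series over the indicial roots. For the maximal and minimal extensions, the contribution of a simple conical point is determined by the tangent cone if the weights are at most one. For the maximal extension this fails at every larger weight.
\end{abstract}

\noindent\textbf{Keywords}: Atiyah-Bott-Lefschetz theorem, elliptic complexes, cone operators, ideal boundary conditions, heat kernel, indicial cohomology.

\medskip
\noindent\textbf{Mathematics subject classification}: 58J10, 58J20, 58J35.

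\section*{Introduction}

On a closed manifold, the theorem of Atiyah and Bott \cite{AB} applies to every elliptic complex and to every geometric endomorphism with simple fixed points. The known $L^2$ versions on singular spaces require much more. Bei \cite[Theorems 7 and 8]{Be} computed the Lefschetz numbers of the maximal and minimal extensions of a complex of cone operators under the following assumptions: the Laplacians are generalized Laplacians; the coefficients of the operators are constant in the radial variable near the singular points; the map is a diffeomorphism with simple fixed points which fixes every singular point; and near such a point it is exactly of the form $(x,p)\mapsto(xA(p),B(p))$. The purpose of this paper is to remove these assumptions.

Let $X$ be a compact manifold with conical singularities, with regular part $M$, and let
\begin{equation}\label{complex}
0\to C_c^\infty(M,E_0)\xrightarrow{P_0}C_c^\infty(M,E_1)\xrightarrow{P_1}\cdots\xrightarrow{P_{n-1}}C_c^\infty(M,E_n)\to0
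\end{equation}
be an elliptic complex, where $P_i$ is a cone operator of order $\mu_i$ and weight $\nu_i$. Let $T_i=\phi_i\circ f^*$ be a geometric endomorphism. We only ask that $f$ lift to a smooth map of the resolution of $X$ which preserves the interior and the boundary and is transverse to the boundary. Let $\cD$ be any ideal boundary condition invariant under $T$. The maximal and minimal ones are always invariant.

The operators frozen at the conical points have a finite dimensional cohomology $\cH_r$ on sections of order $x^r$. The condition $\cD$ selects a subspace $\cH_r(\cD)\subset\cH_r$, formed by the classes of the leading terms that it allows. Our main result, Theorem \ref{main}, is a formula for the Lefschetz number $L_\cD(T)$. When the fixed points are simple it reads
\begin{equation}\label{intro}
L_\cD(T)=\sum_{y\in Fix(f)\cap M}\frac{\str\phi(y)}{|\det(1-d_yf)|}+\sum_{\substack{q\in sing(X)\\ f(q)=q}}\eta_q+\delta_\cD .
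\end{equation}
Here $\eta_q$ is the integral over the link of a Green kernel of the tangent cone, and $\delta_\cD$ is a finite sum of traces on the spaces $\cH_r(\cD)$ and $\cH_r/\cH_r(\cD)$. Theorem \ref{main} also gives a local formula for clean fixed point sets, which may pass through the conical points, and a finite time formula with no assumption on the fixed points.

We then study the singular terms and prove the following.
\begin{itemize}
\item If $\cD$ does not couple different conical points, an attractive point contributes $\sum_r\str(T|\cH_r(\cD))$ and a repulsive point contributes $-\sum_r\str(T|\cH_r/\cH_r(\cD))$, the spaces being taken over its link. These series always converge absolutely (Theorem \ref{series} and Corollary \ref{local}).
\item For the maximal and minimal extensions, the contribution of a simple conical point depends only on the tangent cone if all $\nu_i\le1$, or if $n=1$. The bound is optimal. For every order $\mu$ and every weight $\nu>1$ there are two complexes with the same principal symbols, the same tangent cones and the same $T$, whose maximal Lefschetz numbers are $4\mu$ and $2\mu$ (Theorem \ref{tangent}).
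\end{itemize}
So Bei's formula does not extend to variable coefficients by just freezing them. The spaces $\cH_r(\cD)$ supply the exact correction.

We now compare with earlier work. Nazaikinskii, Schulze, Sternin and Shatalov \cite{NSSS} proved a Lefschetz formula in weighted Sobolev spaces, assuming exactness of the conormal symbols on the weight line. Our term $\eta_q$ is the counterpart of their singular term, and the idea of expanding it over the poles of the conormal symbol goes back to them. Our proof of the expansion rests on Lidskii's theorem and needs no estimate between the poles. Jayasinghe \cite{Ja} treated complexes associated with Dirac type operators under a Witt condition. He showed that their local Lefschetz numbers depend only on the tangent cone, and expressed them as renormalized supertraces on local cohomology in the de Rham and Dolbeault cases. For the Dolbeault complex these supertraces are related to eta invariants, also for other domains, in \cite{JTY}. For one operator, Lesch \cite{Le} proved an equivariant index theorem for compact groups of isometries, and \cite{GLM} gives an index formula for all closed extensions. Krainer and Mendoza \cite{KM} described the ideal boundary conditions of first order complexes of weight one by means of indicial cohomology; Proposition \ref{minmax} below is a version for all orders and weights. The commutator argument in Section \ref{sec3} is modelled on Melrose's proof of the Atiyah-Patodi-Singer theorem \cite{Me}.

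Unlike \cite{Ja}, we do not treat non-isolated singularities. For fixed sets of positive dimension the interior term is a local heat coefficient, which we do not put in closed form.

\section{Background}

\subsection{Elliptic complexes of cone operators}

Let $\dim X=m+1$. Let $\overline M$ be the compact manifold with interior $M$ obtained by replacing each conical point $q$ by its link $L_q$, and put $N=\partial\overline M$. Fix a boundary defining function $x$, a collar $[0,2)\times N$, and a cut-off function $\omega(x)$ supported in the collar and equal to $1$ near $N$. Put $\tau=\log x$. Bundles are complex and smooth up to $N$. On the collar we identify them with pull-backs from $N$, and we choose Hermitian metrics independent of $x$ there.

We write $L^2_b$ and $H^s_b$ for the Lebesgue and Sobolev spaces of a metric equal to $d\tau^2+h$ on the collar, and $\cA_\gamma=x^\gamma H_b^\infty$. Up to equivalence of norms, the $L^2$ space of any conic metric is $x^{-(m+1)/2}L^2_b$.

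A $b$-operator is a differential operator generated on the collar by $x\partial_x$ and vector fields on $N$, with coefficients smooth on $\overline M$. In \eqref{complex} we assume $P_i\in x^{-\nu_i}\dif_b^{\mu_i}$, with $\mu_i\ge1$ and $\nu_i>0$. As in \cite{Be}, ellipticity means that the $b$-principal symbols of the $x^{\nu_i}P_i$ form an exact sequence off the zero section, up to the boundary. Put $P_n=0$, $\nu_n=\nu_{n-1}$ and
\[
w_i=\nu_0+\dots+\nu_{i-1},\qquad \ell_i=w_i-\frac{m+1}2,\qquad D_i=x^{w_{i+1}}P_ix^{-w_i}.
\]
Multiplication by $x^{w_i}$ turns \eqref{complex} into an elliptic complex $D$ of $b$-operators, and turns $L^2(M,E_i)$ into $W_i=x^{\ell_i}L^2_b(M,E_i)$. Note that $\ell_{i+1}=\ell_i+\nu_i>\ell_i$. We work in this normalization from now on.

Freezing the coefficients of a $b$-operator $R$ at $x=0$ gives a translation invariant operator $R_\wedge$ on the cylinder $Z=\mathbb R_\tau\times N$. Its indicial family is $\hat R(z)=x^{-z}R_\wedge x^z$, acting on $N$. Let $\cS(\sigma)$ be the space of finite sums $x^\sigma\sum_ku_k\log^kx$, with $u_k$ smooth on $N$, and let $\cS_r=\bigoplus_{\re\sigma=r}\cS(\sigma)$.

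Let $\cP$ be the space of polyhomogeneous sections. Thus $u\in\cP$ if there are terms $u_r\in\cS_r$, finitely many of them nonzero below any given order, with $u-\omega\sum_{r\le\gamma}u_r\in\cA_\gamma$ for all $\gamma$. The subspaces $\cP_{>r}$ and $\cP_{\ge r}$ are defined by the orders that occur. We have $\cP_{>\gamma}=\cP\cap x^\gamma L^2_b$, and $R$ acts on $\cP_{\ge r}/\cP_{>r}=\cS_r$ as $R_\wedge$. An upper index denotes the degree in the complex.

Let $R$ be an elliptic $b$-operator of order $k$. Call $\sigma$ a root of $R$ if $\hat R(\sigma)$ is not invertible. We use the following classical facts; see \cite{Ko} and \cite[Chapter 5]{Me}.
\begin{itemize}
\item[(R1)] Each vertical strip of finite width contains finitely many roots. The map $R_\wedge:\cS(\sigma)\to\cS(\sigma)$ is onto. Its kernel is finite dimensional, and is zero unless $\sigma$ is a root.
\item[(R2)] If no root has real part $\gamma$, then $R:x^\gamma H_b^{s+k}\to x^\gamma H^s_b$ is Fredholm, and $R_\wedge$ is invertible between the corresponding spaces on $Z$.
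\item[(R3)] Let $u\in x^\gamma L^2_b$. If $Ru\in\cP$, then $u\in\cP$. If $Ru\in x^\beta H^s_b$ with $\beta>\gamma$, and no root has real part in $(\gamma,\beta]$, then $u\in x^\beta H_b^{s+k}$.
\item[(R4)] Let $Y=\{\tau\le0\}\subset Z$. If $u\in\cA_\gamma(Y)$, $R_\wedge u\in\cA_\beta(Y)$ and no root has real part $\beta>\gamma$, then $u\in\cA_\beta(Y)+\bigoplus_{\gamma<r<\beta}\cS_r$.
\end{itemize}

\subsection{Indicial cohomology}

Let $\cH(\sigma)$ and $\cH_r$ be the cohomology of $D_\wedge$ on $\cS(\sigma)$ and on $\cS_r$. We call $\gamma\in\mathbb R$ a \emph{regular weight} if the complex $\hat D(z)$ on $C^\infty(N,E_*)$ is exact for all $z$ with $\re z=\gamma$.

Fix a common multiple $\kappa$ of the $\mu_i$. Given $\gamma$, let $D^*$ be the formal adjoint of $D$ for the inner product of $x^\gamma L_b^2$ in all degrees, and set
\[
V_i=(D_i^*D_i)^{\kappa/\mu_i-1}D_i^*,\qquad \Box=\Box_\gamma=DV+VD .
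\]
Then $V^2=0$, so $\Box$ commutes with $D$ and $V$. In degree $i$ we have $\Box=(D_i^*D_i)^{\kappa/\mu_i}+(D_{i-1}D_{i-1}^*)^{\kappa/\mu_{i-1}}$. Hence $\Box$ is an elliptic $b$-operator of order $2\kappa$, and it is self-adjoint and nonnegative on $x^\gamma L^2_b$.

\begin{lemma}\label{indicial}
The spaces $\cH_r$ are finite dimensional and $\cH^n_r=0$. The non-regular weights form a closed discrete set. If $\gamma$ is regular, then $\Box_\gamma$ has no root with real part $\gamma$, and $\cH_\gamma=0$.
\end{lemma}

\begin{proof}
Let $u\in\cS(\sigma)$ be closed, and write $u=\Box_\wedge v$ by (R1). Then $u$ is cohomologous to $V_\wedge D_\wedge v$, which lies in $\ker\Box_\wedge$, and which vanishes in degree $n$. This gives the first sentence. The complex $\hat D(z)$ is exact whenever the null-homotopic map $\hat\Box(z)$ is invertible, which gives the second. Finally, for $\re z=\gamma$ the elliptic operator $\hat\Box_\gamma(z)$ is self-adjoint, and its kernel consists of closed sections orthogonal to the exact ones. So it is invertible if $\gamma$ is regular.
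\end{proof}

Let $\gamma$ be regular. Let $\Pi$ be the orthogonal projection of $x^\gamma L^2_b$ onto the finite dimensional space $\ker\Box$, let $G$ be the Green operator, and put $Q=VG$. By (R2) and (R3), $\Pi$ and $Q$ preserve $\cA_\gamma$ and $\cP_{>\gamma}$, they are bounded on each $x^\gamma H^s_b$, and
\begin{equation}\label{hodge}
DQ+QD=1-\Pi .
\end{equation}
On $Z$, the operator $Q_\wedge=V_\wedge\Box_\wedge^{-1}$ satisfies $D_\wedge Q_\wedge+Q_\wedge D_\wedge=1$.

\subsection{Ideal boundary conditions}

An \emph{ideal boundary condition} $\cD$ is a choice of closed extensions of the operators $D_i$, from $W_i$ to $W_{i+1}$, whose domains satisfy $\cD^i_{\min}\subset\cD^i\subset\cD^i_{\max}$ and $D\cD^i\subset\cD^{i+1}$; see \cite{BL}. We put $\cP(\cD)=\cP\cap\cD$. Since $C_c^\infty$ is dense in the Sobolev spaces,
\begin{equation}\label{inmin}
\cA^i_{\ell_{i+1}}\subset\cD^i_{\min}.
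\end{equation}
The formal adjoint of $D_{i-1}$ for the spaces $W_{i-1},W_i$ is $D^t_{i-1}=x^{-2\nu_{i-1}}D^*_{i-1}$, with $D^*$ taken at the weight $\ell_i$.

\begin{lemma}\label{gain}
There is $\epsilon>0$ such that $u\in W_i$, $Du\in W_{i+1}$ and $D^tu\in W_{i-1}$ imply $u\in x^{\ell_i+\epsilon}H^1_b$.
\end{lemma}

\begin{proof}
For $\epsilon\le\min\nu_j$, both $Du$ and $D^*u$ lie in $x^{\ell_i+\epsilon}L^2_b$. Hence $\Box_{\ell_i}u\in x^{\ell_i+\epsilon}H_b^{1-2\kappa}$. Apply (R3) with $\epsilon$ small.
\end{proof}

\begin{prop}\label{phg}
The complex $\cD$ has finite dimensional cohomology and closed ranges. The inclusion $\cP(\cD)\to\cD$ is a quasi-isomorphism.
\end{prop}

\begin{proof}
By Lemma \ref{gain} and the closed graph theorem, the intersection of $\cD^i$ with the domain of the Hilbert space adjoint of $D_{i-1}$ embeds compactly in $W_i$. This gives the first statement, and shows that every class has a harmonic representative. Such a representative is killed by $\Box_{\ell_i}$, so it is in $\cP$. Now let $u\in\cP$ and $u=Dv$ with $v\in\cD^i$. We can take $v$ orthogonal to $D(C_c^\infty)$. Then $D^*v=0$ at the weight $\ell_i$, so $\Box_{\ell_i}v=Vu\in\cP$ and $v\in\cP$.
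\end{proof}

Let $\cC$ be $\cP$ or $\cP(\cD)$, with the filtration by orders. Then $\gr_r\cC=\cC_{\ge r}/\cC_{>r}$ is a subcomplex of $\cS_r$.

\begin{defi}
$\cH_r(\cD)$ is the image of the cohomology of $\gr_r\cP(\cD)$ in $\cH_r$.
\end{defi}

\begin{lemma}\label{graded}
\begin{enumerate}
\item The cohomology of $\gr_r\cP(\cD)$ is isomorphic to $\cH_r(\cD)$. Moreover $\cH_r^i(\cD)=0$ for $r\le\ell_i$, and $\cH^i_r(\cD)=\cH^i_r$ for $r>\ell_{i+1}$.
\item If $\cH_r=0$ for all $r$ in a bounded interval $(\gamma,\beta)$, then $\cC_{>\gamma}/\cC_{\ge\beta}$ is acyclic.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\gr_r\cP^i(\cD)\ne0$, then $r>\ell_i$. In that case $\omega\cS_r^{i-1}\subset\cP^{i-1}(\cD)$ by \eqref{inmin}. So an element of $\gr_r\cP(\cD)$ that is exact in $\cS_r$ is exact in $\gr_r\cP(\cD)$. Together with \eqref{inmin} in degree $i$, this proves the first part.

Let $u\in\cC_{>\gamma}$ with $Du\in\cC_{\ge\beta}$, and suppose that its lowest order $r$ is less than $\beta$. Then $u_r$ is closed, so $u_r=D_\wedge v_r$, and $\omega v_r\in\cC$ as we have just seen. Replace $u$ by $u-D(\omega v_r)$. This removes the order $r$ and can only create the orders $r+1,r+2,\dots$. After finitely many steps we reach $\cC_{\ge\beta}$.
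\end{proof}

\begin{prop}\label{minmax}
Let $\cM^i=\{u\in\cP^i_{\ge\ell_{i+1}}:Du\in\cP_{>\ell_{i+1}}\}$. Then
\[
\cP^i(\cD_{\max})=\{u\in\cP^i_{>\ell_i}:Du\in\cP_{>\ell_{i+1}}\},\qquad \cP^i(\cD_{\min})=\cM^i+D\cM^{i-1}.
\]
In particular $\cH^i_r(\cD)=\cH_r^i$ also for $r=\ell_{i+1}$, for every $\cD$.
\end{prop}

\begin{proof}
The first equality is clear. To prove $\cM^i\subset\cD^i_{\min}$ we use an approximation argument from \cite{GMe,KM}. Let $u\in\cM^i$, and let $v\in\cD^i_{\max}$ be orthogonal to $\cD^i_{\min}$ in the graph inner product. Then $D^tDv=-v$, so Lemma \ref{gain} gives $Dv\in x^{\ell_{i+1}+\epsilon}L^2_b$. The sections $x^{1/j}u$ lie in $\cD^i_{\min}$ by \eqref{inmin}, and converge to $u$ in $\cA_{\ell_{i+1}-\epsilon}$. Hence their graph inner products with $v$, which vanish, converge to that of $u$. So $u\in\cD^i_{\min}$, and therefore $\cM^i+D\cM^{i-1}\subset\cP^i(\cD_{\min})$.

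We prove the opposite inclusion by induction on $i$. Choose $\gamma\in(\ell_i,\ell_{i+1})$ such that all weights in $[\gamma,\ell_{i+1})$ are regular. Let $u\in\cP^i(\cD_{\min})$, and let $u_j\in C_c^\infty$ tend to $u$ in the graph norm. By \eqref{hodge} and \eqref{inmin},
\[
u_j-QDu_j=\Pi u_j+DQu_j\in\ker\Box_\gamma+D\cD^{i-1}_{\min}.
\]
The last space is closed in $W_i$ by Proposition \ref{phg}, and $QDu_j\to QDu$ in $x^\gamma L^2_b\subset W_i$. Thus $u=u'+Dv$, with $u'\in\cP_{>\gamma}$ and $v\in\cD^{i-1}_{\min}$. By Proposition \ref{phg} we can take $v\in\cP$, and then $Dv\in D\cM^{i-1}$ by induction. Finally, Lemma \ref{graded} on the interval $(\gamma,\ell_{i+1})$ gives $u'\in\cM^i+D\cP^{i-1}_{>\gamma}$, and $\cP^{i-1}_{>\gamma}\subset\cM^{i-1}$.

For the last statement, note that $\omega u_r\in\cM^i$ if $u_r$ is closed and $r=\ell_{i+1}$.
\end{proof}

\subsection{The heat kernel}

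Let $\gamma$ be regular and put $\hbar=t^{1/2\kappa}$. After conjugation by $x^\gamma$, the operator $\Box$ is self-adjoint on $L^2_b$ and uniformly elliptic, and its coefficients have bounded derivatives in the cylindrical metric. We use the classical heat parametrix (\cite{Gr}, \cite[Chapter 1]{Gi}) in the following form. The kernel $K_t(y,y')$ of $e^{-t\Box}$ is $O(\hbar^\infty)$, with all its derivatives, at any fixed positive distance from the diagonal. Near the diagonal, in coordinates and relative to Lebesgue measure,
\begin{equation}\label{heat}
K_t(y,y')\sim\sum_{j\ge0}\hbar^{j-m-1}k_j\Big(y',\frac{y-y'}\hbar\Big),\qquad\int k_0(y',v)\,dv=\mathrm{Id}.
\end{equation}
The expansion may be differentiated. Each $k_j$ is a Schwartz function of its second argument, determined by a finite jet of $\Box$ at $y'$. With $\tau$ as a coordinate, all bounds are uniform on $M$ and on $Z$. Indeed the parametrix is local, its error is $O(\hbar^J)$ from $H_b^{-J}$ to $H_b^J$ for any prescribed $J$, and Duhamel's formula applies because $e^{-t\Box}$ is uniformly bounded on each $H^s_b$.

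\begin{lemma}\label{limit}
Let $g$ be continuous and rapidly decreasing on $[0,\infty)$. As $s\to\infty$, the kernel of $g(\Box)$ at $(\tau-s,p;\tau'-s,p')$ converges in $C^\infty_{loc}(Z\times Z)$ to the kernel of $g(\Box_\wedge)$, both operators being conjugated by $x^\gamma$.
\end{lemma}

\begin{proof}
The operator $g(\Box)$ is bounded from $H_b^{-k}$ to $H^k_b$ for all $k$. So all derivatives of its kernel are bounded, and it suffices to prove weak convergence. Define $J_s:L^2(Z)\to L^2_b(M)$ by $J_su=\omega\,u(\cdot+s)$. For $u\in C_c^\infty(Z)$ we have $\|\Box J_su-J_s\Box_\wedge u\|\to0$. Since $(1+\Box_\wedge)C_c^\infty(Z)$ is dense, the property
\[
\|g(\Box)J_sv-J_sg(\Box_\wedge)v\|\to0\quad\text{for all }v\in L^2(Z)
\]
holds for $g(\lambda)=(1+\lambda)^{-1}$. The functions with this property form a closed subalgebra of $C_0([0,\infty))$. By the Stone-Weierstrass theorem it is the whole algebra. Weak convergence follows, because $\langle J_su,J_sv\rangle\to\langle u,v\rangle$.
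\end{proof}

The lemma applies to $Ge^{-t\Box}$, since $0$ is not an accumulation point of the spectrum of $\Box$, and $\Box_\wedge$ is invertible.

\section{Geometric endomorphisms}

In this section we specify the maps that we allow and let them act on $L^2$-cohomology.

\begin{defi}
A \emph{geometric endomorphism} of \eqref{complex} is a family $T_i=\phi_i\circ f^*$ with $P_iT_i=T_{i+1}P_i$, where:
\begin{enumerate}
\item $f:\overline M\to\overline M$ is smooth, maps each link into a link, and satisfies $x\circ f=ax$ with $a$ smooth and positive on $\overline M$;
\item $\phi_i:f^*E_i\to E_i$ is a bundle map, smooth on $\overline M$.
\end{enumerate}
\end{defi}

The condition on $x\circ f$ holds for every diffeomorphism of $\overline M$. In our normalization $T_i$ becomes $\psi_i\circ f^*$, with $\psi_i=a^{-w_i}\phi_i$. Put $A=a|_N$ and $B=f|_N$. The model of $T$ on $Z$ and its indicial family are
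\[
(T_\wedge u)(x,p)=\psi(p)\,u(A(p)x,B(p)),\qquad\hat T(z)=A^z\psi B^* .
\]
Under translation along the end, $f$, $\psi$ and the coefficients of $D$ converge in $C^\infty_{loc}$ to their models. In particular $T_\wedge$ commutes with $D_\wedge$.

In general $T$ is unbounded on $L^2$, but it preserves every $\cA_\gamma$. Indeed $u\in H_b^\infty$ if and only if, for each $k$, the $C^k$ norms of $u$ on the compact part and on the slabs $\{j\le-\tau\le j+1\}$ are square summable; and $f$ has bounded derivatives and changes $\tau$ by the bounded amount $\log a$. By Taylor's formula, $T$ preserves $\cP_{\ge r}$ and $\cP_{>r}$, and acts on $\cS_r$ as $T_\wedge$. Hence it acts on $\cH(\sigma)$ and $\cH_r$.

\begin{defi}
$\cD$ is \emph{invariant} if $T\cP(\cD)\subset\cP(\cD)$. Its \emph{Lefschetz number} $L_\cD(T)$ is the supertrace, that is the alternating sum of the traces, of $T$ on $H^*(\cP(\cD))\cong H^*(\cD)$.
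\end{defi}

By Proposition \ref{minmax}, $\cD_{\max}$ and $\cD_{\min}$ are always invariant. If $f$ is a diffeomorphism, their Lefschetz numbers are the numbers $L_{2,\max/\min}(T)$ of \cite{Be}.

\begin{defi}
Let $F=\{y\in\overline M:f(y)=y,\ a(y)=1\}$. We say that $f$ is \emph{clean} if $F$ is a union of disjoint submanifolds meeting $N$ transversally, and along $F$ the kernel of $1-df$ on the $b$-tangent bundle is the $b$-tangent bundle of $F$. We say that $f$ has \emph{simple fixed points} if $F\subset M$ and $\det(1-d_yf)\ne0$ for all $y\in F$.
\end{defi}

Note that $F\cap M$ is the fixed point set of $f$ in $M$. The condition $F\subset M$ says that at each $p\in N$ either $A(p)\neq1$ or $B(p)\ne p$, which is the notion of simple singular fixed point in \cite{Be}. Maps with simple fixed points are clean. So are the identity and the elements of a compact group acting smoothly on $\overline M$.

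\section{The $L^2$-Lefschetz numbers of a geometric endomorphism}\label{sec3}

We now state and prove the main theorem. Fix an invariant $\cD$ and a regular weight $\gamma$. Define
\begin{align}
\delta_\cD&=\sum_{r<\gamma}\str\big(T|\cH_r(\cD)\big)-\sum_{r>\gamma}\str\big(T|\cH_r/\cH_r(\cD)\big),\label{delta}\\
\eta(t)&=-\frac1{2\pi i}\int_{\re z=\gamma}\Str\Big(\hat T(z)\hat V(z)\hat\Box(z)^{-1}e^{-t\hat\Box(z)}\,\partial_z\hat D(z)\Big)\,dz .\label{eta}
\end{align}
The sums in \eqref{delta} are finite, by Lemmas \ref{indicial} and \ref{graded}. Put $\dot D=[D_\wedge,\log x]$, whose indicial family is $\partial_z\hat D$. Let $\cK(x,p;x',p')$ be the Schwartz kernel of $Q_\wedge\dot D$ with respect to $\frac{dx'}{x'}dvol_h$. It is smooth off the diagonal.

Let $\chi(\tau)$ be smooth, equal to $0$ for $\tau\le-1$ and to $1$ for $\tau\ge0$. For $s>0$, extend $\chi_s=\chi(\tau+s)$ by $1$ to a function in $C_c^\infty(M)$. For an operator with smooth kernel, $\Str$ denotes the integral of the pointwise supertrace along the diagonal.

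\begin{teo}\label{main}
Let \eqref{complex} be any elliptic complex of cone operators, $T$ a geometric endomorphism, $\cD$ an invariant ideal boundary condition and $\gamma$ a regular weight.
\begin{enumerate}
\item With no assumption on the fixed points, for every $t>0$,
\[
L_\cD(T)=\lim_{s\to\infty}\Str(\chi_sTe^{-t\Box})+\eta(t)+\delta_\cD .
\]
\item Let $f$ be clean. For $\varphi\in C_c^\infty(M)$, the function $\Str(\varphi Te^{-t\Box})$ has an expansion in powers of $\hbar$ as $t\to0$. Its constant term is $\langle\alpha,\varphi\rangle$, where $\alpha$ is a distribution supported on $F\cap M$ and determined by finite jets of $\Box$, $f$ and $\psi$. The function $\eta(t)$ has an expansion in powers of $\hbar$ and one term in $\log t$. If $\eta$ is its constant term, then
\[
L_\cD(T)=\lim_{s\to\infty}\langle\alpha,\chi_s\rangle+\eta+\delta_\cD .
\]
\item If $f$ has simple fixed points, then \eqref{intro} holds, with
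\begin{equation}\label{etaq}
\eta_q=-\int_{L_q}\str\big(\psi(p)\,\cK(A(p),B(p);1,p)\big)\,dvol_h(p).
\end{equation}
\end{enumerate}
\end{teo}

The proof needs two lemmas. The first one isolates the role of the domain.

\begin{lemma}\label{jump}
$L_\cD(T)=\Str(T\Pi)+\delta_\cD$.
\end{lemma}

\begin{proof}
By \eqref{hodge}, the cohomology of $\cP_{>\gamma}$ is $\ker\Box$, and the Lefschetz number of $T$ on this complex is $\Str(T\Pi)$. Choose a regular $\beta>\max(\gamma,\ell_{n+1})$. Then $\cP_{>\beta}$ is a subcomplex of both $\cP_{>\gamma}$ and $\cP(\cD)$. Cut the two quotients at the finitely many non-regular weights involved. By Lemma \ref{graded} and the additivity of Lefschetz numbers in long exact sequences, their Lefschetz numbers are
\[
\sum_{\gamma<r<\beta}\str(T|\cH_r)\qquad\text{and}\qquad\sum_{r<\beta}\str(T|\cH_r(\cD)).
\]
The second minus the first is $\delta_\cD$.
\end{proof}

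\begin{lemma}\label{expansion}
Let $f$ be clean, let $R'$ be a $b$-operator, and let $R$ be a differential operator whose coefficients are supported in a set of finite diameter for the cylindrical metric. Then $\Str(RTR'e^{-t\Box})$ has an expansion $\sum_{j\ge-J}c_j\hbar^j$ as $t\to0$, with coefficients given by integrals of local expressions over $F$. The coefficients and the remainders are bounded uniformly in $R$, as long as its order, the diameter of its support and the $C^k$ norms of its coefficients stay bounded. The same holds for the models on $Z$.
\end{lemma}

\begin{proof}
The integrand is a finite sum of bounded smooth coefficients times derivatives of $K_t$ at $(f(y),y)$. Outside a neighborhood of $F$ in the compact space $\overline M$, the cylindrical distance from $y$ to $f(y)$ is bounded below. That region contributes $O(\hbar^\infty)$.

Cover $F$ by finitely many charts $(y_1,y_2)$ in which $F=\{y_2=0\}$. At boundary points take $x$ as one of the coordinates $y_1$, and then replace it by $\tau$. In these coordinates $f(y)-y=C(y)y_2$, with $C$ smooth up to $x=0$. By cleanness, $C(y)$ is uniformly injective if the charts are small. By \eqref{heat} we are reduced to integrals
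\[
\hbar^{-l}\int b(y)\,k\big(y,C(y)y_2/\hbar\big)\,dy_1dy_2,
\]
with $k$ Schwartz in its second argument. After the substitution $y_2=\hbar v$, each of them is a power of $\hbar$ times a smooth function of $\hbar\in[0,1]$ with uniformly bounded derivatives. Taylor's formula gives the claim. On $Z$ we use the same charts with the data at $x=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
All supertraces are unchanged under conjugation by $x^\gamma$, so the results of Section 1.4 apply.

Consider $K=\chi_sTQe^{-t\Box}$. It lowers the degree by one, and its kernel is smooth and compactly supported in the first variable. Integration by parts gives $\Str(DK+KD)=0$. By \eqref{hodge},
\[
DK+KD=[D,\chi_s]TQe^{-t\Box}+\chi_sT(e^{-t\Box}-\Pi).
\]
Therefore
\begin{equation}\label{basic}
\Str(\chi_sT\Pi)=\Str(\chi_sTe^{-t\Box})+e_s(t),\qquad e_s(t)=\Str([D,\chi_s]TQe^{-t\Box}).
\end{equation}
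The left side tends to $\Str(T\Pi)$ as $s\to\infty$, because $\Pi$ has finite rank and $T$ preserves $\cA_\gamma$. By Lemma \ref{limit}, $e_s(t)$ tends to
\[
e_\infty(t)=\Str([D_\wedge,\chi]T_\wedge Q_\wedge e^{-t\Box_\wedge})=-\Str(T_\wedge Q_\wedge e^{-t\Box_\wedge}[D_\wedge,\chi]).
\]
Now $[D_\wedge,\chi]=\dot D\chi'+\sum_{k\ge2}R_k\chi^{(k)}$, with $R_k$ translation invariant. We have $\int\chi'd\tau=1$, and $\int\chi^{(k)}d\tau=0$ for $k\ge2$. By translation invariance,
\begin{equation}\label{slice}
e_\infty(t)=-\int_N\str\big(T_\wedge Q_\wedge e^{-t\Box_\wedge}\dot D\big)(1,p;1,p)\,dvol_h .
\end{equation}
By Mellin inversion this is $\eta(t)$. With Lemma \ref{jump}, this proves the first part.

Now let $f$ be clean. The statement about $\alpha$ follows from Lemma \ref{expansion}. Since $V\Pi=0$, we have $-e_s'(t)=\Str([D,\chi_s]TVe^{-t\Box})$, and similarly for $s=\infty$. By Lemma \ref{expansion} these functions have full expansions, and
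\[
-e_s'(t)=\sum_{-J\le j<0}c_j(s)\hbar^j+\rho_s(t),
\]
with $c_j(s)$ and $\rho_s(t)$ bounded uniformly for large $s\le\infty$ and $0<t\le1$. Integration from $t$ to $1$ shows that $e_s(t)$ has an expansion of the stated form. Its constant term is
\begin{equation}\label{constant}
e_s(1)+\sum_j\theta_jc_j(s)+\int_0^1\rho_s(t)\,dt,
\end{equation}
where $\theta_j$ is the constant term of $\int_t^1u^{j/2\kappa}du$.

By Lemma \ref{limit}, $e_s'(t)\to e'_\infty(t)$ for each $t$. So any limit point of the bounded vectors $(c_j(s))_j$ gives an expansion of $-e'_\infty$ with bounded remainder. Such an expansion is unique. Hence $c_j(s)\to c_j(\infty)$, and $\rho_s\to\rho_\infty$ pointwise. By dominated convergence, \eqref{constant} tends to $\eta$. Take constant terms in \eqref{basic} and then let $s\to\infty$. This proves the second part.

Finally, let the fixed points be simple. Near $y_0\in F$ we have $a(y_0)=1$, so $\psi(y_0)=\phi(y_0)$. Substitute $y=y_0+\hbar v$ in \eqref{heat}. The contribution of $y_0$ tends to
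\[
\int\str\big(\phi(y_0)\,k_0(y_0,(d_{y_0}f-1)v)\big)\,dv=\frac{\str\phi(y_0)}{|\det(1-d_{y_0}f)|}.
\]
The points $(A(p),B(p);1,p)$ form a compact set disjoint from the diagonal. Near this set the kernel of $Q_\wedge-Q_\wedge e^{-t\Box_\wedge}=\int_0^tV_\wedge e^{-u\Box_\wedge}du$ tends to zero with all derivatives. So \eqref{slice} tends to the sum of the integrals \eqref{etaq} over all links. The integral over $L_q$ vanishes if $f(q)\neq q$, because $\cK$ does not couple different components of $Z$.
\end{proof}

\section{The contribution of the singular points}

In this section $f$ has simple fixed points. We first evaluate $\eta_q$, and then determine which data the singular terms depend on. A lower index $q$ indicates the summand corresponding to $L_q$.

Call $\cD$ \emph{local} if $\cP(\cD)$ is stable under multiplication by cut-off functions of the single links. By Proposition \ref{minmax}, $\cD_{\max}$ and $\cD_{\min}$ are local. For a local $\cD$, the spaces $\cH_r(\cD)$ split over the conical points, and only the fixed ones contribute to the traces. So $\delta_\cD=\sum_{f(q)=q}\delta_{\cD,q}$, and we call
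\[
\Lambda_q(\cD)=\eta_q+\delta_{\cD,q}
\]
the contribution of $q$. A fixed conical point is \emph{attractive} if $A<1$ on $L_q$, and \emph{repulsive} if $A>1$ on $L_q$.

\subsection{Series over the indicial roots}

\begin{teo}\label{series}
Let $q$ be a fixed conical point and put $c(\sigma)=\str(T|\cH_q(\sigma))$.
\begin{enumerate}
\item If $q$ is attractive, then $\eta_q=\sum_{\re\sigma>\gamma}c(\sigma)$. If $q$ is repulsive, then $\eta_q=-\sum_{\re\sigma<\gamma}c(\sigma)$. In each case the series converges absolutely.
\item Suppose only that $A<1$ at the fixed points of $B$ in $L_q$. Then $\sum_{\re\sigma>\gamma}e^{-\epsilon\sigma}c(\sigma)$ converges absolutely for $\epsilon>\log\max_{L_q}A$. Its sum continues real analytically from large $\epsilon$ to a neighborhood of $[0,\infty)$, and has the value $\eta_q$ at $\epsilon=0$. If $A>1$ at these fixed points, the same holds for $-\sum_{\re\sigma<\gamma}e^{\epsilon\sigma}c(\sigma)$, which converges for $\epsilon>-\log\min_{L_q}A$.
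\end{enumerate}
\end{teo}

\begin{proof}
We work on $\mathbb R\times L_q$ and drop the indices $\wedge$ and $q$ from the operators and spaces. The reflection $\tau\mapsto-\tau$ replaces $A,\gamma,\sigma,\dot D,\eta_q$ by $1/A,-\gamma,-\sigma,-\dot D,-\eta_q$. So it is enough to treat the first case of each statement. In Steps 1 to 3 we assume $\log A\le-d<0$. Then $T$ acts on the complex $\cA_\gamma(Y)$, where $Y=(-\infty,0]\times L_q$. Let $\mathbf H_\gamma$ be its cohomology.

\emph{Step 1: $\eta_q$ is a sum of eigenvalues.} Let $\vartheta(\tau)$ be smooth, equal to $1$ for $\tau\le-d/2$ and to $0$ for $\tau\ge-d/4$. On $Y$ we have $T\vartheta=T$. Apply $TDQ+TQD=T$ to $\vartheta u$. This gives, on $\cA_\gamma(Y)$,
\[
T=D(TQ\vartheta)+(TQ\vartheta)D+S,\qquad S=TQ[D,\vartheta].
\]
So $S$ is a chain map, and it induces $T$ on $\mathbf H_\gamma$.

The operator $T$ only uses values on $\{\tau\le-d\}$, and $\Box Q[D,\vartheta]u=V[D,\vartheta]u$ vanishes for $\tau<-d/2$. By elliptic regularity, $S$ maps every Sobolev space continuously into $\cA_\gamma(Y)$. Moreover $Su$ depends only on the restriction of $u$ to a compact set. Hence $S$ is of trace class on $x^\gamma L^2_b(Y)$. The computation leading to \eqref{slice}, with $\int\vartheta'd\tau=-1$, gives $\Str S=\eta_q$.

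For $\lambda\ne0$, let $\pi_\lambda$ be the Riesz projection of $S$. It has finite rank and its range lies in $\cA_\gamma(Y)$. On $\ker\pi_\lambda\cap\cA_\gamma(Y)$ the map $S-\lambda$ is bijective, since $(S-\lambda)u=v$ implies $u=\lambda^{-1}(Su-v)$. So $\ran\pi_\lambda$ and $\ker\pi_\lambda\cap\cA_\gamma(Y)$ are the kernel and the image of a high power of $S-\lambda$ on $\cA_\gamma(Y)$. They are therefore complementary subcomplexes, and the cohomology of $\ran\pi_\lambda$ is the generalized $\lambda$-eigenspace $\mathbf H_{\gamma,\lambda}$ of $T$.

By Lidskii's theorem \cite[Chapter 3]{Si}, the eigenvalues of a trace class operator, counted with algebraic multiplicity, are absolutely summable and add up to its trace. A finite dimensional complex has the same Euler characteristic as its cohomology. Hence
\begin{equation}\label{lidskii}
\eta_q=\sum_{\lambda\ne0}\lambda\sum_i(-1)^i\dim\mathbf H^i_{\gamma,\lambda},\qquad\sum_{\lambda\neq0}|\lambda|\dim\mathbf H_{\gamma,\lambda}<\infty .
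\end{equation}

\emph{Step 2: change of weight.} Let $\beta>\max(\gamma,0)$ be such that $\Box_\gamma$ has no root with real part $\beta$. Then $\beta$ is regular. Put $\cS'=\bigoplus_{\gamma<r<\beta}\cS_r$. On the quotient $\cA_\gamma(Y)/(\cA_\beta(Y)\oplus\cS')$, the operator $\Box_\gamma$ is surjective by (R2), and injective by (R1) and (R4). It is also null-homotopic, so this quotient is acyclic. Therefore, compatibly with $T$,
\begin{equation}\label{split}
\mathbf H_\gamma\cong\mathbf H_\beta\oplus\bigoplus_{\gamma<r<\beta}\cH_r .
\end{equation}

\emph{Step 3: $\mathbf H_{\beta,\lambda}=0$ if $|\lambda|>e^{-d\beta}\sup|\psi|$.} On $\cA_\beta(Y)$ consider the norm $\sup x^{-\beta}|u|$. The norm of $T$ is at most $e^{-d\beta}\sup|\psi|$. Suppose that $Du=0$ and $T[u]=\lambda[u]$. The sections $u_k=\lambda^{-k}T^ku$ all represent $[u]$, and they tend to zero in this norm. Let $S$ and $\pi_\lambda$ be as in Step 1, for the weight $\beta$. The projection $\pi_\lambda$ factors through $S$, so $\pi_\lambda u_k\to0$ in the finite dimensional complex $\ran\pi_\lambda$. These sections also represent $[u]$. Hence $[u]=0$.

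Now fix $\lambda\neq0$ and let $\beta\to\infty$ in \eqref{split}. We find that $\mathbf H_{\gamma,\lambda}$ is the generalized $\lambda$-eigenspace of $T$ on $\bigoplus_{r>\gamma}\cH_r$. The first part then follows from \eqref{lidskii}.

\emph{Step 4: analytic continuation.} Let $T_\epsilon$ be $T$ composed with the dilation $u(x)\mapsto u(e^{-\epsilon}x)$. This is the model endomorphism with $e^{-\epsilon}A$ in place of $A$. The dilation commutes with $T$, and acts on $\cH(\sigma)$ as $e^{-\epsilon\sigma}$ times a unipotent map. So, by the first part, for $\epsilon>\log\max A$ the series converges absolutely to
\[
\eta_q(\epsilon)=-\int_{L_q}\str\big(\psi(p)\,\cK(e^{-\epsilon}A(p),B(p);1,p)\big)\,dvol_h .
\]
By hypothesis, the points where $\cK$ is evaluated avoid the diagonal for all $\epsilon$ in a neighborhood of $[0,\infty)$. It remains to show that $\cK$ is analytic in $\tau$ off the diagonal, locally uniformly in the other variables.

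There $u=\cK(\cdot\,;1,p)$ solves $\Box u=0$, and so do its derivatives in $\tau$, by translation invariance. For solutions, the interior elliptic estimate bounds $|\partial_\tau u|$ at a point by $C\rho^{-1}$ times the supremum of $|u|$ on the ball of radius $\rho\le1$ around it. Apply it $k$ times, with radius $\rho/k$. This gives $|\partial_\tau^ku|\le(Ck/\rho)^k\sup|u|$, the supremum being taken on the ball of radius $\rho$. Analyticity follows.
\end{proof}

Combining the theorem with \eqref{delta} we obtain:

\begin{cor}\label{local}
Let $\cD$ be local and invariant. Then
\[
\Lambda_q(\cD)=\begin{cases}\displaystyle\ \ \sum_r\str\big(T|\cH_{r,q}(\cD)\big)&\text{if $q$ is attractive},\\[2ex]
\displaystyle-\sum_r\str\big(T|\cH_{r,q}/\cH_{r,q}(\cD)\big)&\text{if $q$ is repulsive}.\end{cases}
\]
Both series converge absolutely.
\end{cor}

\subsection{Dependence on the tangent cone}

By the \emph{tangent data} we mean $D_\wedge$, $T_\wedge$, the weights $\nu_i$ and the metrics on $N$. They determine $\eta_q$ and the action of $T$ on $\cH_r$. So only the subspaces $\cH_r(\cD)$ can depend on anything else.

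\begin{teo}\label{tangent}
Let $\nu=\max\nu_i$.
\begin{enumerate}
\item The spaces $\cH_r(\cD_{\max})$ and $\cH_r(\cD_{\min})$ depend only on the weights and on the Taylor coefficients of $D$ at $x=0$ of order less than $\nu$.
\item Suppose that $\nu\le1$, or that $n=1$, or that the Taylor coefficients of positive order less than $\nu$ vanish. Then
\[
\cH^i_r(\cD_{\max})=\begin{cases}\cH^i_r&r>\ell_i,\\0&r\le\ell_i,\end{cases}\qquad
\cH^i_r(\cD_{\min})=\begin{cases}\cH^i_r&r\ge\ell_{i+1},\\0&r<\ell_{i+1}.\end{cases}
\]
In particular $\Lambda_q(\cD_{\max})$ and $\Lambda_q(\cD_{\min})$ are determined by the tangent data.
\item For every $\mu\ge1$ and $\nu>1$ there are two elliptic complexes of order $\mu$ and weight $\nu$, with $n=2$, on the suspension of a circle, with the following properties. They have the same principal symbols and the same tangent data. They admit the same geometric endomorphism $T$, induced by a diffeomorphism with simple fixed points. Their numbers $L_{2,\max}(T)$ are $4\mu$ and $2\mu$.
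\end{enumerate}
\end{teo}

\begin{proof}
Only the range $\ell_i<r<\ell_{i+1}$ is in question. By Proposition \ref{minmax}, in this range:
\begin{itemize}
\item $\cH^i_r(\cD_{\max})$ consists of the classes $[u_r]$, where $u\in\cP^i_{\ge r}$ and $Du\in\cP_{>\ell_{i+1}}$;
\item $\cH^i_r(\cD_{\min})$ consists of the classes $[(Dv)_r]$, where $v\in\cP^{i-1}_{\ge\ell_i}$ and $Dv\in\cP_{\ge r}$.
\end{itemize}
A term of $D$ of order $x^k$, with $k\ge\nu$, changes $Du$ by an element of $\cP_{>\ell_{i+1}}$ and $Dv$ by an element of $\cP_{\ge\ell_{i+1}}$. This proves the first part.

If the Taylor coefficients of positive order less than $\nu$ vanish, which is automatic for $\nu\le1$, we can replace $D$ by $D_\wedge$ in these descriptions. Then every closed $u_r$ occurs in the first one, and $(Dv)_r=D_\wedge v_r$ is exact in the second one. If $n=1$, only $i=0$ matters, since $\cH^1_r=0$. There $v=0$. Moreover $D_\wedge$ is onto in top degree, so any closed $u_r$ can be corrected by finitely many terms of higher order until $Du\in\cP_{>\ell_1}$. This proves the second part.

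For the third part let $M=\mathbb R_\xi\times S^1_\theta$, and let $x(\xi)>0$ be smooth and equal to $e^{-|\xi|}$ for $|\xi|\ge1$. On $\mathbb C^2$, with basis $e_1,e_2$, define $Je_1=e_2$, $Je_2=0$ and $\Gamma=\mathrm{diag}(x^{\nu-2},x^{\nu-1})$. For $c\in\{0,1\}$ the operators
\[
R_1=\Gamma\,\partial_\xi^\mu\,\Gamma^{-1},\qquad R_2=\Gamma(\partial_\theta^\mu+cJ)\Gamma^{-1}=\partial_\theta^\mu+cxJ
\]
commute. Their Koszul complex
\[
D_0u=(R_1u,R_2u),\qquad D_1(v_1,v_2)=R_1v_2-R_2v_1
\]
is an elliptic complex of $b$-operators. Put $P_i=x^{-(i+1)\nu}D_ix^{i\nu}$, so that $\ell_0=-1$ and $\ell_1=\nu-1$. Let $f(\xi,\theta)=(\xi-1,\theta)$, and let $T$ act as $\Gamma f^*\Gamma^{-1}$ on each copy of $\mathbb C^2$. This is a geometric endomorphism for both values of $c$. It has no fixed points in $M$. One conical point is attractive and the other is repulsive. The principal symbols and the tangent data do not depend on $c$.

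Consider either end. The operator $\partial_\xi^\mu$ is onto on $\cS(\sigma)$, and is injective unless $\sigma=0$. The kernel and the cokernel of $\partial_\theta^\mu$ on $S^1$ are given by the constants. Hence $\cH^0_r$ and $\cH^1_r$ have dimension $\mu$ for $r=\nu-2$ and $r=\nu-1$, and all other indicial cohomology vanishes. The classes are represented by $x^{\nu-2}g(\xi)e_1$ and $x^{\nu-1}g(\xi)e_2$, where $g$ is a polynomial of degree less than $\mu$. The action of $T$ on them is unipotent.

Both orders are at most $\ell_1$, so $\cH^1_r(\cD_{\max})=0$. Also $\cH^0_{\nu-1}(\cD_{\max})=\cH^0_{\nu-1}$. Since $\nu>1$, the order $\nu-2$ lies in $(\ell_0,\ell_1)$. If $c=0$, all of $\cH^0_{\nu-2}$ is allowed. If $c=1$, a section in $\cP^0(\cD_{\max})$ with leading term $x^{\nu-2}g(\xi)e_1$ must satisfy
\[
\partial_\theta^\mu u_{\nu-1}+x^{\nu-1}g(\xi)e_2=0 .
\]
Integration in $\theta$ gives $g=0$, so $\cH^0_{\nu-2}(\cD_{\max})=0$. By Corollary \ref{local}, each of the two conical points contributes $2\mu$ if $c=0$, and $\mu$ if $c=1$.
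\end{proof}

\begin{rem}
The constant coefficient complexes of \cite{Be} fall under the second part of Theorem \ref{tangent}. Under the hypotheses of \cite[Theorem 8]{Be}, the sum of the zeta values appearing there is therefore $\sum_q\Lambda_q(\cD_{\max/\min})$, with the spaces given in that part.
\end{rem}

\section{The de Rham case}

We finish with the de Rham complex, where everything is explicit. Here $\nu_i=1$ and $\ell_i=i-\frac{m+1}2$. Our normalization identifies $D$ with the exterior derivative on $b$-forms, and $T$ with the pull-back by $f$. The Lie derivative along $\partial_\tau$ is null-homotopic, and is invertible on $\cS(\sigma)$ for $\sigma\ne0$. So $\cH(\sigma)=0$ for $\sigma\neq0$. Integration in $\tau$ shows that $\cH(0)=H^*(N)$, with $T$ acting as $B^*$.

By Lemma \ref{graded} and Proposition \ref{minmax}, $\cH^i_0(\cD)$ is all of $H^i(N)$ for $i<m/2$, and is zero for $i>m/2$. If $m$ is even and $\cD$ is local, then $\cH_0^{m/2}(\cD)=\bigoplus_qU_q$ for some subspaces $U_q\subset H^{m/2}(L_q)$. If $m$ is odd, the terms involving $U_q$ below are omitted. The series in Theorem \ref{series} reduce to at most one term, and we obtain:

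\begin{cor}
Let $f$ have simple fixed points, let $\cD$ be local and invariant, and let $f(q)=q$. If $A<1$ at the fixed points of $B$ in $L_q$, then
\[
\Lambda_q(\cD)=\sum_{i<m/2}(-1)^i\tr\big(B^*|H^i(L_q)\big)+(-1)^{m/2}\tr\big(B^*|U_q\big).
\]
If $A>1$ at these points, then $\Lambda_q(\cD)$ is the same expression minus the Lefschetz number of $B$ on $L_q$.
\end{cor}

For attractive points and the maximal extension, this is the formula of Goresky and MacPherson \cite{GM}, which was obtained analytically in \cite{Be}.

\begin{rem}
The hypothesis in the second part of Theorem \ref{series} cannot be dropped. Regard a fixed point of a diffeomorphism of a closed surface as a conical point, so that the maximal $L^2$-cohomology is the ordinary cohomology. Comparing \eqref{intro} with the classical Lefschetz formula, we see that the linear germs $\mathrm{diag}(\frac12,\frac13)$ and $\mathrm{diag}(2,\frac13)$ contribute $+1$ and $-1$. Yet both act as the identity on $\cH(0)=H^*(S^1)$. So when $A-1$ takes both signs on the fixed points of $B$, the action on indicial cohomology does not determine the contribution, and one needs the integral \eqref{etaq}.
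\end{rem}

\end{document}
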